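\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\opH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{K\"ulshammer's question and complete reducibility in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"ulshammer asked whether a homomorphism from a finite group to a linear algebraic group $G$ in characteristic $p$ is determined, up to finitely many conjugacy classes, by its restriction to a Sylow $p$-subgroup. We find exactly which reductive groups have this property. Slodowy proved it for connected reductive groups in good characteristic, and some counterexamples were known when $p=2$. We show that it fails for every simple group at every bad prime, except for $B_2$ when $p=2$ and $G_2$ when $p=3$, where it holds.

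We also settle the question for finite groups with cyclic Sylow $p$-subgroups, where it fails precisely at the odd torsion primes. For example, $E_8$ has infinitely many conjugacy classes of subgroups $\Alt(6)$ in characteristic $5$. Finally, we give connected non-reductive counterexamples in every positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\Gamma$ be a finite group with Sylow $p$-subgroup $\Gamma_p$. One of the first facts of modular representation theory is that a $k\Gamma$-module is a summand of the module induced from its restriction to $\Gamma_p$. By the Krull--Schmidt theorem, the restriction therefore determines the module up to finitely many possibilities. Equivalently, for $G=\GL_n$ the map
\[\Hom(\Gamma,G)/G\longrightarrow \Hom(\Gamma_p,G)/G\tag{*}\]
between sets of conjugacy classes has finite fibres. In his work on Donovan's conjecture, K\"ulshammer \cite{Kul95} asked whether this remains true for other linear algebraic groups $G$. We call $(\Gamma,G)$ a \emph{K\"ulshammer pair} if (*) has finite fibres, and say that $G$ has the \emph{K\"ulshammer property} if this is so for every finite $\Gamma$.

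Slodowy \cite{Slo97} proved that a connected reductive group has the property whenever $p$ is good. In an appendix to that paper, Cram \cite{Cra97} gave a counterexample with $G$ disconnected and soluble. The first reductive counterexample, of type $G_2$, is due to Bate, Martin and R\"ohrle \cite{BMR16}. Uchiyama \cite{Uch17,Uch18} found others, in type $E_6$ and in disconnected groups of types $A_2$ and $D_4$, and Lond and Martin \cite{LM18} developed a cohomological approach to the question. All these counterexamples have $p=2$. To our knowledge, the question has not been decided for any simple group at an odd bad prime, and no simple group has been shown to have the property at a bad prime. Our first theorem decides it for all reductive groups, connected or not.

\begin{theorem}\label{main}
Let $G$ be a reductive group over $k$. Then $G$ has the K\"ulshammer property if and only if $G^\circ$ has no simple factor $H$ satisfying one of the following:
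\begin{enumerate}
\item $p=2$ and $H$ is of type $B_n$ or $C_n$ $(n\geq 3)$, $D_n$ $(n\geq 4)$, $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$;
\item $p=3$ and $H$ is of type $F_4$, $E_6$, $E_7$ or $E_8$;
\item $p=5$ and $H$ is of type $E_8$;
\item $(H,p)$ is $(A_n,2)$ with $n\geq 2$ or $(D_4,3)$, and the image of $N_G(H)$ in $\mathrm{Out}(H)$ has order divisible by $p$.
\end{enumerate}
In particular, a simple group $G$ has the K\"ulshammer property if and only if $p$ is good or $(G,p)$ is $(B_2,2)$ or $(G_2,3)$.
\end{theorem}

Thus the converse of Slodowy's theorem has exactly two exceptions among simple groups. The counterexamples needed for Theorem \ref{main} all come from three configurations: $A_2$ with its graph automorphism when $p=2$, $D_4$ with triality when $p=3$, and $E_8$ when $p=5$. They allow almost any Sylow subgroup.

\begin{theorem}\label{noncyclic}
Let $G$ be a connected reductive group without the K\"ulshammer property, and let $S$ be a non-cyclic finite $p$-group. Then there is a group $\Gamma=T_0\rtimes S$, with $T_0$ abelian of order prime to $p$, such that $(\Gamma,G)$ is not a K\"ulshammer pair.
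\end{theorem}

The case where $\Gamma_p$ is cyclic has a meaning of its own. A reductive group has finitely many unipotent classes, so the target of (*) is then finite and the question is whether $\Hom(\Gamma,G)/G$ is finite. This asks for a reductive analogue of Higman's theorem \cite{Hig54} that $k\Gamma$ has finite representation type. The answer differs from that in Theorem \ref{main}.

\begin{theorem}\label{cyclic}
Let $G$ be a reductive group over $k$. Then $\Hom(\Gamma,G)/G$ is finite for all finite groups $\Gamma$ with cyclic Sylow $p$-subgroups if and only if $G^\circ$ has no simple factor as in (ii) or (iii) of Theorem \ref{main}.
\end{theorem}

In the excluded cases, finiteness already fails for some small simple groups.

\begin{theorem}\label{simple}
Let $G$ be a simple algebraic group, and suppose that $(G,p,\Gamma)$ is one of
\[(F_4,\,3,\,\Alt(5)),\qquad (E_6,\,3,\,\PSL_2(7)),\qquad (E_8,\,5,\,\Alt(6)).\]
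Then $G$ has infinitely many conjugacy classes of subgroups isomorphic to $\Gamma$.
\end{theorem}

Our approach is taken from the work of Stewart and Thomas \cite{ST18} on another restriction map, the one sending an $\mathfrak{sl}_2$-triple $(e,h,f)$ to $e$. Their idea is that the fibres of such a map are governed by Serre's notion of $G$-complete reducibility. The unwanted classes are those which are not $G$-completely reducible. One finds them, or rules them out, by passing to a minimal parabolic overgroup and studying the first cohomology of the layers of its unipotent radical. This applies to (*) because a finite group has only finitely many classes of $G$-completely reducible homomorphisms. As in \cite{ST18}, a basic source of infinite families is a Levi subgroup of type $A_{p-1}$.

Two other debts should be recorded. For $p=2$, the construction in \S\ref{sec:counter} is essentially that of \cite{BMR16} and \cite{Uch17}. The new ingredient there is to replace their commutator calculation by a degeneration argument, which also works for $p=3$ and $p=5$. Secondly, Stewart \cite{Ste13} found infinite families of non-$G$-completely reducible subgroups of type $A_1$ in $F_4$ when $p=3$, and the first case of Theorem \ref{simple} is a finite counterpart of that phenomenon.

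Theorem \ref{main} leaves no reductive counterexample for $p\geq 7$. We end by showing that the question in its original generality has a negative answer at every prime.

\begin{theorem}\label{nonred}
For every prime $p$ there are a connected linear algebraic group $G$ over $k$ and a finite group $\Gamma$ with $|\Gamma_p|=p$ such that $(\Gamma,G)$ is not a K\"ulshammer pair.
\end{theorem}

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Algebraic groups are linear and are identified with their groups of $k$-points. Reductive groups need not be connected, while simple groups are. Roots are numbered as in Bourbaki, with root subgroups $U_\alpha=\{x_\alpha(t)\}$. The letter $\Gamma$ always denotes a finite group. Each $G$-class of homomorphisms is a finite union of $G^\circ$-classes, so in finiteness statements we may use either kind of class.

Let $G$ be connected reductive. A cocharacter $\lambda$ defines a parabolic subgroup $P_\lambda$. If $P=LQ$ is a standard parabolic subgroup with unipotent radical $Q$, the \emph{level} of a root is the sum of its coefficients at the simple roots outside $L$. We write $Q_i$ for the subgroup generated by the root subgroups of level at least $i$. The $Q_i$ form a central series of $Q$, and each $Q_i/Q_{i+1}$ is an $L$-module \cite{ABS90}.

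\subsection{Complete reducibility and finiteness}
A subgroup of a connected reductive group $G$ is \emph{$G$-completely reducible} ($G$-cr) if each parabolic subgroup containing it has a Levi subgroup containing it. It is \emph{$G$-irreducible} if it lies in no proper parabolic subgroup. The centraliser of a $G$-irreducible subgroup has identity component $Z(G)^\circ$, since it is reductive by the Borel--Tits theorem and all its tori are central in $G$.

We use the following known results.

\begin{theorem}\label{known}
Let $G$ be a linear algebraic group.
\begin{enumerate}
\item If $p\nmid|\Gamma|$ then $\Hom(\Gamma,G)/G$ is finite \textup{(Weil; see \cite{Slo97})}.
\item If $G$ is connected reductive and $p$ is good, then $G$ has the K\"ulshammer property \cite{Slo97}.
\item If $G$ is connected reductive, there are finitely many classes of homomorphisms $\Gamma\to G$ with $G$-cr image \textup{(\cite{Mar03}, \cite[Cor.~3.8]{BMR05})}.
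\item If $G$ is reductive, it has finitely many unipotent classes \cite{Lus76,Spa82}.
\item Let $G$ be connected reductive, acting on an affine variety. If $v'=\lim_{t\to0}\lambda(t)\cdot v$ exists and lies in $G\cdot v$, then $v'\in R_u(P_\lambda)\cdot v$ \cite[Thm.~3.3]{BMRT13}.
\end{enumerate}
\end{theorem}

\subsection{Reductions}

\begin{lemma}\label{pprime}
Let $G$ be a linear algebraic group.
\begin{enumerate}
\item If $\Delta$ is a normal subgroup of $\Gamma$ of index prime to $p$, then $\Hom(\Gamma,G)/G\to\Hom(\Delta,G)/G$ has finite fibres.
\item Each fibre of \textup{(*)} contains only finitely many classes of homomorphisms whose image has a normal Sylow $p$-subgroup.
\item If $G^\circ$ has the K\"ulshammer property, then each fibre of \textup{(*)} contains only finitely many classes of homomorphisms whose image in $G/G^\circ$ has order prime to $p$.
\end{enumerate}
\end{lemma}
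\begin{proof}
(i) Fix $\sigma:\Delta\to G$ and put
\[C=\{(g,\gamma)\in G\times\Gamma: g\sigma(\delta)g^{-1}=\sigma(\gamma\delta\gamma^{-1})\text{ for all }\delta\in\Delta\}.\]
Then $D=\{(\sigma(\delta),\delta):\delta\in\Delta\}$ is a finite normal subgroup of $C$, and $C^\circ=C_G(\sigma(\Delta))^\circ$. An extension $\rho$ of $\sigma$ to $\Gamma$ is determined by the homomorphism $\Gamma/\Delta\to C/D$ given by $\gamma\Delta\mapsto(\rho(\gamma),\gamma)D$. By Theorem \ref{known}(i), these homomorphisms fall into finitely many $C^\circ$-classes.

(ii) The homomorphisms in question factor through the largest quotient of $\Gamma$ having a normal Sylow $p$-subgroup. Apply (i) to that quotient.

(iii) There are finitely many homomorphisms $\Gamma\to G/G^\circ$. Fix one whose image has order prime to $p$, and apply (i) to its kernel, which contains $\Gamma_p$.
\end{proof}

Let $G$ be reductive and $H$ a simple factor of $G^\circ$. We write $\Aut_G(H)$ for the group of automorphisms of $H$ induced by $N_G(H)$. Its identity component is the adjoint group of $H$.

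\begin{lemma}\label{factors}
Let $G$ be reductive. Suppose $(\Delta,\Aut_G(H))$ is a K\"ulshammer pair for every simple factor $H$ of $G^\circ$ and every subgroup $\Delta$ of $\Gamma$. Then $(\Gamma,G)$ is a K\"ulshammer pair.
\end{lemma}
\begin{proof}
Put $Z=Z(G^\circ)$ and $\bar G=G^\circ/Z$. The map $G\to\Aut(\bar G)\times G/G^\circ$ has kernel $Z$, and its image has finite index. Two homomorphisms $\Gamma\to G$ which agree modulo $Z$ differ by a cocycle with values in $Z$, and $\opH^1(\Gamma,Z)$ is finite because $Z$ is diagonalisable. So it is enough to show that the homomorphisms $\rho:\Gamma\to G$ with a given restriction to $\Gamma_p$ induce finitely many classes of homomorphisms $\Gamma\to\Aut(\bar G)$.

We may fix the permutation action of $\Gamma$ on the simple factors. From each orbit choose a factor $H$ whose stabiliser $\Gamma_H$ has $\Gamma_H\cap\Gamma_p$ as a Sylow $p$-subgroup. By hypothesis, there are finitely many possibilities for the class of the induced map $\Gamma_H\to\Aut_G(H)$. Suppose that, for each chosen $H$, an element $a_H$ conjugates the map induced by $\rho$ to the map induced by $\rho'$. Then $\rho'(\gamma)a_H\rho(\gamma)^{-1}$ is an automorphism of the factor $\gamma H$ which depends only on $\gamma\Gamma_H$. The product of these automorphisms over all factors conjugates $\rho$ to $\rho'$ in $\Aut(\bar G)$.
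\end{proof}

\begin{lemma}\label{levi}
Let $G$ be reductive, let $M$ be a Levi subgroup of $G^\circ$, and let $\tilde H$ be the simply connected cover of a simple factor of $M$. Then $\Hom(\Gamma,\tilde H)/\tilde H\to\Hom(\Gamma,G)/G$ has finite fibres.
\end{lemma}
\begin{proof}
The map $\tilde H\to M$ has finite kernel and $M$ acts on its image by inner automorphisms. It therefore suffices to treat $\Hom(\Gamma,M)/M\to\Hom(\Gamma,G^\circ)/G^\circ$. Write $M=C_{G^\circ}(S)$ with $S$ a torus. Let $\rho:\Gamma\to M$, and let $S'$ be a maximal torus of $C=C_{G^\circ}(\rho(\Gamma))$. If $g\rho g^{-1}$ has image in $M$, then $g^{-1}Sg\subseteq C$. After multiplying $g$ on the right by an element of $C$ we have $g^{-1}Sg\subseteq S'$. Only finitely many homomorphisms $S\to S'$ arise from conjugation in $G^\circ$, and each of them determines the coset $Mg$.
\end{proof}

\section{Counterexamples from Levi subgroups of type $A_{p-1}$. Proof of Theorem \ref{noncyclic}}\label{sec:counter}

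For $x\in k$, define elements of $\SL_p$ in terms of matrix units by
\[u_x=1+E_{1,2}+\dots+E_{p-2,p-1}+xE_{p-1,p},\qquad z=1+E_{1,p}.\]
When $p=2$ this means $u_x=1+xE_{1,2}$. The elements $u_x$ and $z$ commute, $u_x^p=z^p=1$, and
\begin{equation}\label{invariant}
(u_x-1)^{p-1}=x(z-1).
\end{equation}
So the pairs $(u_x,z)$ are pairwise non-conjugate in $\SL_p$. We shall see that they can become conjugate in a larger group once $u_x$ is multiplied by a suitable element of order $p$.

Consider a simple group $X$ with an automorphism $\theta$ of order $p$, in one of three situations:
\begin{itemize}
\item[(a)] $p=2$, $X$ is of type $A_2$, and $\theta$ is a graph automorphism preserving a pinning;
\item[(b)] $p=3$, $X$ is of type $D_4$, and $\theta$ is a triality automorphism preserving a pinning;
\item[(c)] $p=5$, $X$ is of type $E_8$, and $\theta$ is conjugation by the permutation matrix $s$ of a $5$-cycle in the subgroup $\SL_5$ with simple roots $\alpha_1,\dots,\alpha_4$.
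\end{itemize}
Let $\tilde\alpha$ be the highest root of $X$. Let $A$ be the subsystem subgroup of type $A_{p-1}$ whose simple roots are, in order,
\[\text{(a) }\ \tilde\alpha;\qquad \text{(b) }\ \alpha_2,\ \tilde\alpha-\alpha_2;\qquad \text{(c) }\ \alpha_8,\ \alpha_7,\ \alpha_6,\ \tilde\alpha-\alpha_6-\alpha_7-\alpha_8.\]
The group $\SL_p(k)$ has trivial centre, so we may identify it with $A$. The automorphism $\theta$ fixes every root of $A$. As $k^\times$ has no element of order $p$, it fixes $A$ pointwise.

\begin{lemma}\label{fuse}
In each of the cases (a)--(c) and for each $x\in k$, the elements $\theta u_x$ and $\theta u_0$ of $X\rtimes\la\theta\ra$ are conjugate under $C_X(z)$.
\end{lemma}
\begin{proof}
Let $P=LQ$ be the standard parabolic subgroup such that the simple roots of $L$ are none in case (a), only $\alpha_2$ in case (b), and all except $\alpha_5$ in case (c). The highest level is $p$. The last simple root of $A$ has level $p$ and the others have level $0$. In particular $Q$ centralises $z$, so it suffices to prove conjugacy under $Q$. This does not depend on the isogeny type of $X$, which we take to be adjoint.

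In case (a), the element $q=x_{\alpha_1}(t)x_{\alpha_2}(t)$ satisfies $\theta(q)=q\,x_{\tilde\alpha}(t^2)$, and the claim follows.

In the other cases, choose a $\theta$-fixed cocharacter $\lambda$ of $Z(L)$ with $P=P_\lambda$. Then
\[\lim_{t\to0}\lambda(t)\,\theta u_x\,\lambda(t)^{-1}=\theta u_0,\]
so $\theta u_0$ lies in the closure of the $X$-class of $\theta u_x$. Both elements have order $p$. We claim that the class of $\theta u_0$ has maximal dimension among the classes of elements of order $p$ in $\theta X$. Granting this, the two classes coincide and Theorem \ref{known}(v) completes the proof.

In case (b), the coset $\theta X$ contains two classes of elements of order $3$. They are represented by $\theta$ and $\theta y$, with $y$ a long root element of $X^\theta=G_2$, and have centralisers $G_2$ and $C_{G_2}(y)$; see \cite[Prop.~1.4]{LLS02} and \cite[Prop.~4.9.2]{GLS98}. As $u_0$ is a long root element of $G_2$, the element $\theta u_0$ lies in the larger class.

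In case (c), identify $\theta X$ with $X$ by $\theta g\mapsto sg$. The matrix $s$ is a single Jordan block, so $su_0$ is a regular unipotent element of $L$. It therefore lies in the class $A_4+A_3$, of dimension $200$. This is the largest dimension of a class of elements of order $5$ in $E_8$ when $p=5$; see \cite{Law05}, or the element orders given in \cite{Law95}.
\end{proof}

\begin{prop}\label{counter}
Let $G$ be reductive, and suppose $G^\circ$ has a simple factor $H$ as in one of (i)--(iv) of Theorem \ref{main}. Then there are a $p$-element $s\in G$ and a finite abelian subgroup $T_0$ of order prime to $p$, normalised by $s$, such that $(\Gamma,G)$ is not a K\"ulshammer pair for
\[\Gamma=(T_0\rtimes\la s\ra)\times\mathbb Z/p.\]
In cases (i)--(iii) we may take $s$ to have order $p$.
\end{prop}
\begin{proof}
Let $T$ be a maximal torus of $G^\circ$. We first find a subsystem subgroup $X\subseteq H$ normalised by $T$, and a $p$-element $s\in N_G(T)$ acting on $X$ as in one of (a)--(c). In case (iii) we use (c) itself.

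In case (i), the root system of $H$ has a Levi subsystem of type $G_2$, $B_3$, $C_3$ or $D_4$. Each of these has $-1$ in its Weyl group and contains a closed subsystem of type $A_2$, with base $\alpha,\beta$ say. The product of $-1$ and the reflection in $\alpha+\beta$ is an involution $w$ which exchanges $\alpha$ and $\beta$. In case (ii), there is a Levi subsystem of type $F_4$ or $E_6$. It contains a closed subsystem of type $D_4$, and its Weyl group has an element $w$ of order $3$ permuting the outer simple roots of $D_4$ cyclically. In both cases $w$ lifts to an element $s\in N_G(T)$ of order $p$, because the Tits group is an extension of the Weyl group by a $2$-group which is trivial when $p=2$.

In case (iv) the same symmetry of a subsystem $A_2$ or $D_4$ is induced by an element of $N_G(T)$; for type $A_n$ this is because $N_G(T)$ induces $-1$ on the roots of $H$. Let $s$ be the unipotent part of such an element. In cases (i), (ii) and (iv), the $p$-element $s$ preserves a pinning of the corresponding subgroup $X$, since $k^\times$ has no element of order $p$.

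Let $A\subseteq X$ be as above. The only roots of $G^\circ$ in the rational span of the roots of $A$ are the roots of $A$ themselves, so $TA$ is a Levi subgroup of $G^\circ$. Its connected centre $T_1$ is normalised by $s$. Let $T_0$ be the $\ell$-torsion subgroup of $T_1$, where $\ell\neq p$ is a prime large enough that $C_{G^\circ}(T_0)=C_{G^\circ}(T_1)=T_1A$. Since $A$ commutes with $T_0$ and $s$, there are homomorphisms $\rho_x:\Gamma\to G$ with
\[\rho_x(t)=t\quad(t\in T_0),\qquad \rho_x(s)=su_x,\qquad \rho_x(b)=z,\]
where $b$ generates the factor $\mathbb Z/p$. By Lemma \ref{fuse}, their restrictions to $\Gamma_p=\la s,b\ra$ are all conjugate.

Suppose $g\in G^\circ$ conjugates $\rho_x$ to $\rho_y$. Then $g$ centralises $T_0$, so $g=ta$ with $t\in T_1$ and $a\in A$. We obtain $aza^{-1}=z$ and $(s^{-1}tst^{-1})\,au_xa^{-1}=u_y$. The bracketed factor lies in $T_1$, so it is trivial by uniqueness of the Jordan decomposition. Now \eqref{invariant} gives $x=y$. Thus the $\rho_x$ lie in infinitely many $G$-classes.
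\end{proof}

\begin{proof}[Proof of Theorem \ref{noncyclic}]
By Theorem \ref{main}, whose proof in the next section does not use the present theorem, $G$ has a simple factor as in (i), (ii) or (iii). Proposition \ref{counter} gives a counterexample of the form $T_0\rtimes(\mathbb Z/p)^2$. As $S$ is not cyclic it maps onto $(\mathbb Z/p)^2$, and we inflate the homomorphisms $\rho_x$ to $T_0\rtimes S$.
\end{proof}

\section{The groups $B_2$ and $G_2$. Proof of Theorem \ref{main}}\label{sec:ranktwo}

In each of the two remaining bad cases we embed $G$ in a group for which $p$ is good. The task is then to understand how a single class of homomorphisms to the larger group breaks into $G$-classes.

\subsection{Type $B_2$ in characteristic $2$}

\begin{prop}\label{b2}
If $p=2$, a simple group of type $B_2$ has the K\"ulshammer property.
\end{prop}
\begin{proof}
The simple groups of this type are isomorphic as abstract groups, so let $G=\Sp_4$. Suppose some fibre of (*) is infinite. By Theorem \ref{known}(iii) and Lemma \ref{pprime}(ii), we may discard the homomorphisms whose image is $G$-irreducible or has a normal Sylow $2$-subgroup. Each remaining image lies in a maximal parabolic subgroup but in no Borel subgroup. The special isogeny of $G$ is an abstract automorphism which exchanges the two classes of maximal parabolic subgroups. So we may assume that infinitely many of our homomorphisms stabilise a totally isotropic plane, on which they necessarily act irreducibly.

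Since $\GL_4$ has the K\"ulshammer property, we may also assume that they all afford the same module $V$. We replace $\Gamma$ by its image in $\GL(V)$. Thus $\Gamma_2$ is not normal in $\Gamma$, and $V$ has a simple submodule $W$ of dimension $2$ with $V/W\cong W^*$. Moreover $V$ carries infinitely many non-degenerate invariant alternating forms which are isometric over $\Gamma_2$ but pairwise non-isometric over $\Gamma$. Let $\beta$ be one of them.

If $W\not\cong W^*$, then every invariant alternating form is a multiple of $\beta$, which is a contradiction. If $V\cong W\otimes k^2$, then each of our forms is the tensor product of a fixed form on $W$ with a non-degenerate symmetric form on $k^2$. The latter fall into two isometry classes, which is again a contradiction. Hence $V$ is a non-split extension of $W$ by itself, and
\[\End_\Gamma(V)=R:=k[n],\qquad n^2=0,\quad \ker n=nV=W.\]
In particular $V$ is free of rank $2$ over $R$. Up to scalars, each of our forms is $\beta_c(v,w)=\beta((1+cn)v,w)$ for some $c\in k$.

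The adjoint of $n$ with respect to $\beta$ is $n$, since taking adjoints induces a map of order at most $2$ on the line $kn$. The function $v\mapsto\beta(nv,v)$ is then additive, Frobenius-semilinear and invariant, so it is zero. It follows that $\beta(nv,w)+n\beta(v,w)$ is a unimodular alternating $R$-bilinear form. Therefore $\Gamma\subseteq\SL_2(R)$, and
\begin{equation}\label{det}
\beta(av,aw)=\beta(\det(a)v,w)\qquad\text{for all }a\in M_2(R).
\end{equation}

We claim that $n$ lies in the $k$-span of $\Gamma_2$. The span of $\Gamma$ maps onto $M_2(k)$ and is not semisimple, so it is all of $M_2(R)$. Hence some $\gamma\in\Gamma$ has $\tr\gamma\in R\setminus k$. If $\gamma$ is a $2$-element, we may take it in $\Gamma_2$, and $\gamma+\gamma^{-1}=\tr\gamma$ is a non-zero multiple of $n$. Otherwise the odd part of $\gamma$ is diagonalisable with distinct eigenvalues in $k$. The $2$-part of $\gamma$ is then diagonal of determinant $1$, so it is a scalar $1+dn$ with $d\in k$. This scalar lies in $\Gamma_2$, and $d\neq0$ because $\tr\gamma\notin k$. The claim follows.

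Now choose $c\neq0$ and a $\Gamma_2$-equivariant map $a$ with $\beta(av,aw)=\beta_c(v,w)$. By the claim $a\in M_2(R)$, and by \eqref{det} we have $\det a=1+cn$. The sum $\sum_{\gamma\in\Gamma/\Gamma_2}\gamma a\gamma^{-1}$ commutes with $\Gamma$, so it is a scalar matrix and has trace $0$. As the number of terms is odd, $\tr a=0$. Thus $m=a+1$ satisfies
\[\tr m=0,\qquad m^2=\det m=cn\neq0.\]
The reduction of $m$ modulo $n$ is therefore a non-zero nilpotent matrix, and the centraliser of $m$ in $M_2(R)$ is $R\oplus Rm$. So each element of $\Gamma_2$ has the form $x+ym$ with $x,y\in R$ and
\[1=\det(x+ym)=x^2+y^2cn.\]
Squares in $R$ lie in $k$, which forces $y\in kn$ and $x\in 1+kn$. Hence $\Gamma_2$ lies in the kernel of $\Gamma\to\SL_2(k)$. This kernel is a $2$-group, so $\Gamma_2$ is normal in $\Gamma$. This contradiction finishes the proof.
\end{proof}

\subsection{Type $G_2$ in characteristic $3$}

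Let $p=3$ and let $G$ be of type $G_2$, with short simple root $a$ and long simple root $b$. We regard $G$ as the stabiliser in $\tilde G=\Spin_7$ of a non-singular vector $v_0$ in the spin module. The natural module of $\tilde G$ restricts to the $7$-dimensional $G$-module $V$, and the spin module restricts to $kv_0\oplus V$. The group $G$ is transitive on the non-zero singular vectors of $V$. The stabilisers in $G$ of non-singular vectors of $V$ form one class of subgroups $\SL_3$.

In the usual coordinates for $B_3$ we may take
\[x_a(t)=x_{\eps_1-\eps_2}(t)\,x_{\eps_3}(t),\qquad x_b(t)=x_{\eps_2-\eps_3}(t),\]
so that $\eps_1,\eps_2,\eps_3$ restrict to $2a+b$, $a+b$, $a$. Then $v_0$ is a sum of non-zero vectors of weights $\pm\frac12(\eps_1-\eps_2-\eps_3)$. A spinor $v_1$ of weight $\frac12(\eps_1+\eps_2+\eps_3)$ is a highest weight vector of $V$.

Let $P=LQ$ be the stabiliser in $G$ of $kv_1$. The stabiliser of $v_1$ is $L'Q$, where $L'=\la U_{\pm b}\ra\cong\SL_2$. The roots of $Q$ are $a,a+b$ in level $1$, then $2a+b$ in level $2$, and $3a+b,3a+2b$ in level $3$. The group $L$ acts faithfully on $W=Q/Q_2$. As $p=3$, the commutator relations show that the pairing $W\times W\to Q_2/Q_3$ is non-degenerate and that $Q_2$ is central in $Q$.

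Put $y_t=x_{\eps_2+\eps_3}(t)\in\tilde G$. After scaling $v_1$, we have $y_tv_0=v_0+tv_1$ and $y_tv_1=v_1$. So $y_t$ normalises $L'Q$, which is the pointwise stabiliser in $\tilde G$ of $\la v_0,v_1\ra$.

\begin{lemma}\label{yt}
The element $y_t$ centralises $L'Q_2$ and acts trivially on $Q/Q_3$. If $t\neq0$, it centralises no element of $Q\setminus Q_2$.
\end{lemma}
\begin{proof}
Give $\eps_1,\eps_2,\eps_3$ the levels $2,1,1$. Then $\eps_2+\eps_3$ has level $2$, no root of $\tilde G$ has level greater than $3$, and the root subgroups of level $3$ generate $Q_3$. Also $(\eps_2+\eps_3)\pm(\eps_2-\eps_3)$ are not roots. This gives the first statement, and shows that commutation with $y_t$ is an $L'$-equivariant linear map $W\to Q_3$. For $t\neq 0$ this map is non-zero on $x_a(1)$, since adding $\eps_2+\eps_3$ to $\eps_1-\eps_2$ gives a root while adding it to $\eps_3$ does not. As $W$ is irreducible, the map is injective.
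\end{proof}

\begin{prop}\label{g2}
If $p=3$, the group $G$ of type $G_2$ has the K\"ulshammer property.
\end{prop}
\begin{proof}
The prime $3$ is good for $\tilde G$, so a fibre of (*) meets finitely many $\tilde G$-classes. Fix $\rho:\Gamma\to G$. It suffices to show that there are finitely many $G$-classes of homomorphisms $\rho'=h\rho h^{-1}$, with $h\in\tilde G$, which have image in $G$ and lie in the same fibre as $\rho$. Note that the class of $\rho'$ is determined by the spinor $h^{-1}v_0$ up to sign. This spinor is fixed by $\rho(\Gamma)$ and has the same norm as $v_0$. We identify $\Gamma$ with $\rho(\Gamma)$. By Lemma \ref{pprime}(ii), we may assume that $\Gamma$ lies in no Borel subgroup.

If $V^\Gamma=0$, then $h^{-1}v_0=\pm v_0$ and there is one class. If $V^\Gamma$ contains a non-singular vector, then so does the fixed space of each $\rho'$ on the natural module, and $\rho'$ is $G$-conjugate to a homomorphism into $\SL_3$. The resulting $3$-dimensional module is a summand of the $\Gamma$-module $V$. So there are finitely many classes by the Krull--Schmidt theorem.

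It remains to treat the case where $V^\Gamma$ is non-zero and totally singular. We may assume that $\Gamma\subseteq L'Q$, and its image in $L'$ is then irreducible. Thus $V$ has exactly three trivial composition factors. Since $V^\Gamma$ is totally singular, $2\dim V^\Gamma\leq 3$, and so $V^\Gamma=kv_1$. Hence $h^{-1}v_0=\pm(v_0-tv_1)$ for some $t\in k$, and $\rho'$ is $G$-conjugate to $y_t\rho y_t^{-1}$. Put $K=\Gamma\cap Q$. This is a normal $3$-subgroup of $\Gamma$, so it lies in $\Gamma_3$.

Suppose $K\subseteq Q_2$. Then the image of $\Gamma$ in $L'\ltimes W$ is isomorphic to its image in $L'$. The latter contains $-1$, as does every irreducible finite subgroup of $\SL_2(k)$. An element of $L'\ltimes W$ lying over $-1$ has centraliser conjugate to $L'$. So we could have chosen $\Gamma$ inside $L'Q_2$, by conjugating with an element of $Q$. Then $y_t$ centralises $\Gamma$ by Lemma \ref{yt}, and there is one class.

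Suppose finally that $K\not\subseteq Q_2$, so that the image of $K$ spans $W$. As $\rho$ and $\rho'$ lie in the same fibre, there is $g\in G$ with
\begin{equation}\label{onK}
g\kappa g^{-1}=y_t\kappa y_t^{-1}\qquad\text{for all }\kappa\in K.
\end{equation}
Grade $V$ by level. The lowest component of a $K$-fixed vector is killed by the root vectors $e_a$ and $e_{a+b}$. The root strings in $V$ have length at most $3$, so each of these root vectors acts non-trivially on a weight space unless it is at the top of its string. Their common kernel is therefore $kv_1$. Thus $V^K=kv_1$, and the same holds for $y_tKy_t^{-1}$. It follows that $g\in P$.

By \eqref{onK} and Lemma \ref{yt}, the element $g$ centralises $K$ modulo $Q_3$. Since $L$ is faithful on $W$ we get $g\in Q$, and the non-degeneracy of the commutator pairing then gives $g\in Q_2$. So $g$ centralises $K$, and hence so does $y_t$. Lemma \ref{yt} now gives $t=0$, and again there is one class.
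\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If one of (i)--(iv) occurs, apply Proposition \ref{counter}. Suppose none occurs, and let $H$ be a simple factor of $G^\circ$. Then either $p$ is good for $H$, or $(H,p)$ is $(B_2,2)$ or $(G_2,3)$. So the adjoint group of $H$ has the K\"ulshammer property, by Theorem \ref{known}(ii) and Propositions \ref{b2} and \ref{g2}. Its index in $\Aut_G(H)$ is prime to $p$, so $\Aut_G(H)$ has the property by Lemma \ref{pprime}(iii). Lemma \ref{factors} completes the proof.
\end{proof}

\section{Cyclic Sylow subgroups. Proofs of Theorems \ref{cyclic}, \ref{simple} and \ref{nonred}}\label{sec:cyclic}

We start with a criterion for the existence of infinitely many non-$G$-cr classes. Arguments of this kind are used for connected subgroups in \cite{Ste13} and \cite{LT18}.

\begin{lemma}\label{family}
Let $G$ be simple and let $P=LQ$ be a maximal parabolic subgroup with $Q_3=1$. Suppose $\Gamma$ is a finite $L$-irreducible subgroup of $L$ with
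\[\dim\opH^1(\Gamma,Q/Q_2)\geq2\qquad\text{and}\qquad\opH^2(\Gamma,Q_2)=0.\]
Then $\Hom(\Gamma,G)/G$ is infinite.
\end{lemma}
\begin{proof}
A cocycle representing $c\in\opH^1(\Gamma,Q/Q_2)$ defines a homomorphism $\Gamma\to P/Q_2$. As $\opH^2(\Gamma,Q_2)=0$, it lifts to a homomorphism $\rho_c:\Gamma\to P$. Suppose that $c\neq0$ and $\rho_{c'}=g\rho_cg^{-1}$ with $g\in G$. Then $\rho_c(\Gamma)$ lies in $P\cap P'$, where $P'=g^{-1}Pg$.

The image of $P\cap P'$ in $P/Q=L$ is a parabolic subgroup containing $\Gamma$, so it is $L$. Choose a maximal torus of $G$ in $P\cap P'$, and let $L_1$ be the Levi subgroup of $P$ containing it. Comparing roots, we see that $L_1\subseteq P'$. As $P$ is maximal, $P'$ is either $P$ or its opposite with respect to $L_1$. In the second case $\rho_c(\Gamma)\subseteq L_1$, and since $L_1$ is $Q$-conjugate to $L$ this gives $c=0$. So $P'=P$ and $g\in P$.

It follows that $c$ and $c'$ lie in the same orbit of $C_L(\Gamma)$. This group has dimension $\dim Z(L)=1$, so it has infinitely many orbits on $\opH^1(\Gamma,Q/Q_2)$.
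\end{proof}

We need a little of the representation theory of the three groups in Theorem \ref{simple}; see \cite{JLPW95} for the characters and \cite{Alp86} for cyclic blocks. In each case $\Gamma_p$ has order $p$ and its normaliser is dihedral of order $2p$, so $\opH^2(\Gamma,k)=0$. The principal block has two simple modules, $k$ and a self-dual module $D$. Its Brauer tree is a line with three vertices, as in Table \ref{blocks}, so $\opH^1(\Gamma,D)\cong k$. All other simple modules are projective.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lllll}
$\Gamma$ & $p$ & Brauer tree & $\dim D$ & other simple modules\\\hline
$\Alt(5)$ & $3$ & $1$ --- $5$ --- $4$ & $4$ & $3,\ 3'$\\
$\PSL_2(7)$ & $3$ & $1$ --- $8$ --- $7$ & $7$ & $3,\ 3^*,\ 6$\\
$\Alt(6)$ & $5$ & $1$ --- $9$ --- $(8,8')$ & $8$ & $5,\ 5',\ 10$
\end{tabular}
\end{center}
\caption{The blocks of the three simple groups.}\label{blocks}
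\end{table}

\begin{proof}[Proof of Theorem \ref{simple}]
Since $\Gamma$ is simple, it is enough to show that $\Hom(\Gamma,G)/G$ is infinite. By Lemma \ref{levi} we may take $G$ simply connected. We verify the hypotheses of Lemma \ref{family}.

Let $G=F_4$ and $p=3$. Take $L'=\Spin_7$, so that $Q/Q_2$ is the spin module and $Q_2$ is the natural module. We have $D=E\otimes E'$, where $E$ and $E'$ are the two $2$-dimensional simple modules for $\SL_2(5)$. Embed $\Gamma=\Alt(5)$ in $\SL(D)=\Spin_6\subset L'$. Then
\[Q/Q_2\cong D\oplus D^*,\qquad Q_2\cong k\oplus\textstyle\bigwedge^2D\cong k\oplus S^2E\oplus S^2E'=k\oplus 3\oplus 3'.\]
The three summands of the natural module are simple, self-dual and pairwise non-isomorphic. So $\Gamma$ stabilises no non-zero totally singular subspace, and it is $L$-irreducible. Also $\opH^1(\Gamma,Q/Q_2)\cong k^2$ and $\opH^2(\Gamma,Q_2)=0$.

Let $G=E_6$ and $p=3$. Take $L'=\SL_6$, so that $Q/Q_2=\bigwedge^3k^6$ and $Q_2=k$. Embed $\Gamma=\PSL_2(7)$ by its simple module of dimension $6$, which makes it $L$-irreducible. On elements of orders $1,2,4,7$ this module has Brauer character $6,2,0,-1$, and its exterior cube has character $20,-4,0,-1$. So the composition factors of $Q/Q_2$ are $3,3^*,D,D$. The Brauer tree has no exceptional vertex, so $D$ has no self-extensions. Hence $Q/Q_2\cong3\oplus3^*\oplus D\oplus D$ and $\opH^1(\Gamma,Q/Q_2)\cong k^2$.

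Let $G=E_8$ and $p=5$. Take $L'=E_7$, so that $Q/Q_2$ has dimension $56$ and $Q_2=k$. Embed $\Gamma=\Alt(6)$ in $L'$ through the map from $\SL(D)$ onto a subsystem subgroup of type $A_7$. Then
\[\textstyle Q/Q_2\cong\bigwedge^2D\oplus\bigwedge^2D^*,\qquad \Lie(L')\cong\mathfrak{sl}(D)\oplus\bigwedge^4D.\]
The group $\Gamma$ has $1,45,80,90$ elements of orders $1,2,3,4$. The relevant Brauer characters take the following values on them.
\[\begin{array}{l|rrrr}
\text{order}&1&2&3&4\\\hline
D&8&0&-1&0\\
10&10&-2&1&0\\
\bigwedge^2D&28&-4&1&0\\
\bigwedge^4D&70&6&-2&-2
\end{array}\]
Thus $\bigwedge^2D\cong D\oplus10\oplus10$ and $\opH^1(\Gamma,Q/Q_2)\cong k^2$.

It remains to see that $\Gamma$ is $L$-irreducible. It is irreducible in the subsystem subgroup and $5$ is good for $E_7$, so it is $L'$-cr by \cite[Thm.~3.26]{BMR05}. If it were not $L'$-irreducible, it would centralise a non-trivial torus of $L'$, and so fix a non-zero vector of $\Lie(L')$. By Schur's lemma it fixes no such vector in $\mathfrak{sl}(D)$. By the Green correspondence, $D$ has just one non-projective indecomposable summand over $\Gamma_5$, so $D\cong k\Gamma_5\oplus J$ with $\dim J=3$. As $\bigwedge^i(k\Gamma_5)$ is free for $1\leq i\leq4$, the module $\bigwedge^4D$ is projective. The dimension of its fixed space is therefore
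\[\tfrac1{360}(70+45\cdot6-80\cdot2-90\cdot2)=0,\]
as required.
\end{proof}

The positive half of Theorem \ref{cyclic} needs one more observation.

\begin{lemma}\label{pnilp}
Let $G$ be reductive. If $\Gamma_p$ is cyclic and $\Gamma$ has a normal $p$-complement $\Delta$, then $\Hom(\Gamma,G)/G$ is finite.
\end{lemma}
\begin{proof}
By Theorem \ref{known}(i) we may fix the restriction $\sigma:\Delta\to G$. The group $N=N_G(\sigma(\Delta))$ has identity component $C_G(\sigma(\Delta))^\circ$, which is reductive because $p\nmid|\Delta|$ \cite[Prop.~10.1.5]{Ric82}. An extension of $\sigma$ is determined by the image of a generator of $\Gamma_p$. This image is a unipotent element of $N$, and these form finitely many $N^\circ$-classes by Theorem \ref{known}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
If $G^\circ$ has a factor as in (ii) or (iii) of Theorem \ref{main}, then some Levi subgroup of $G^\circ$ has a simple factor appearing in Theorem \ref{simple}. Lemma \ref{levi} then gives infinitely many classes.

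Suppose there is no such factor, and let $\Gamma_p$ be cyclic. By Theorem \ref{known}(iv), it suffices to show that $(\Gamma,G)$ is a K\"ulshammer pair. If $p=2$, then $\Gamma$ has a normal $2$-complement by Burnside's theorem, and Lemma \ref{pnilp} applies. So let $p$ be odd. By Lemma \ref{factors} and Theorem \ref{main}, we need only consider the case where $p=3$, the group $G^\circ$ is adjoint of type $D_4$, and $G/G^\circ$ embeds in the symmetric group of degree $3$.

Fix the homomorphism $\Gamma\to G/G^\circ$. If its image has order prime to $3$, apply Lemma \ref{pprime}(iii). Otherwise $\Gamma$ has a subgroup $\Delta$ of index at most $2$ with a quotient of order $3$. Then $N_\Delta(\Gamma_3)$ acts trivially on the Frattini quotient of the cyclic group $\Gamma_3$, and so centralises $\Gamma_3$. By Burnside's theorem $\Delta$ has a normal $3$-complement. We conclude by Lemmas \ref{pnilp} and \ref{pprime}(i).
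\end{proof}

\begin{proof}[Proof of Theorem \ref{nonred}]
Let $L=\SL_p$, with diagonal torus $T$, and let $s\in L$ be the permutation matrix of a $p$-cycle. Let $T_0$ be the $\ell$-torsion subgroup of $T$, for a prime $\ell\neq p$ such that $C_L(T_0)=T$. Put $\Gamma=T_0\rtimes\la s\ra$. Then $C_L(\Gamma)=1$, whereas $C=C_L(s)$ has positive dimension.

Let $V$ be any finite-dimensional $L$-module and put $G=V\rtimes L$. Since $s$ permutes the non-zero weights of $T$ freely, the sum of the non-zero weight spaces of $V$ is a projective $\Gamma$-module. It follows that the restriction map
\[\opH^1(\Gamma,V)=\opH^1(\Gamma,V^T)\longrightarrow\opH^1(\la s\ra,V^T)=\opH^1(\la s\ra,V)\]
is bijective. Distinct classes in $\opH^1(\Gamma,V)$ give non-conjugate homomorphisms $\Gamma\to G$, because $C_L(\Gamma)=1$. Classes in the same $C$-orbit on $\opH^1(\la s\ra,V)$ give conjugate homomorphisms $\la s\ra\to G$. So it suffices to choose $V$ such that $C$ has an infinite orbit on $\opH^1(\la s\ra,V)$.

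Let $L$ act by left translation on $k[L]$ and on its submodule $k[L/\la s\ra]$. The map $L\to L/\la s\ra$ is an Artin--Schreier cover of affine varieties, so there is $f\in k[L]$ with $f(gs)=f(g)+1$ for all $g\in L$. Choose $h\in k[L]$ which is invariant under left and right translation by $s$ and is not constant on $C^\circ$. Then $\varphi=h\cdot(s\cdot f-f)$ lies in $k[L/\la s\ra]$ and satisfies $\sum_{i=0}^{p-1}s^i\cdot\varphi=0$. Let $V$ be the $L$-submodule generated by $\varphi$. The assignment $s\mapsto\varphi$ defines a class in $\opH^1(\la s\ra,V)$.

Every function in $(s-1)V$ vanishes on $C$. So restriction of functions gives a $C$-equivariant map $\opH^1(\la s\ra,V)\to k[C]$, and it sends our class to $-h|_C$. As $h$ is not constant on $C^\circ$, this function has infinitely many left translates. The orbit of our class is therefore infinite.
\end{proof}

{\footnotesize
\begin{thebibliography}{BMRT13}

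\bibitem[ABS90]{ABS90}
H.~Azad, M.~Barry, and G.~Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[Alp86]{Alp86}
J.~L. Alperin, \emph{Local representation theory}, Cambridge Studies in Advanced Mathematics, vol.~11, Cambridge University Press, 1986.

\bibitem[BMR05]{BMR05}
M.~Bate, B.~Martin, and G.~R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. \textbf{161} (2005), 177--218.

\bibitem[BMR16]{BMR16}
M.~Bate, B.~Martin, and G.~R\"ohrle, \emph{On a question of K\"ulshammer for representations of finite groups in reductive groups}, Israel J. Math. \textbf{214} (2016), 463--470.

\bibitem[BMRT13]{BMRT13}
M.~Bate, B.~Martin, G.~R\"ohrle, and R.~Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673.

\bibitem[Cra97]{Cra97}
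G.-M. Cram, \emph{On a question of K\"ulshammer about algebraic group actions: an example}, appendix to \cite{Slo97}.

\bibitem[GLS98]{GLS98}
D.~Gorenstein, R.~Lyons, and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Mathematical Surveys and Monographs, vol.~40.3, American Mathematical Society, 1998.

\bibitem[Hig54]{Hig54}
D.~G. Higman, \emph{Indecomposable representations at characteristic $p$}, Duke Math. J. \textbf{21} (1954), 377--381.

\bibitem[JLPW95]{JLPW95}
C.~Jansen, K.~Lux, R.~Parker, and R.~Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.

\bibitem[K\"ul95]{Kul95}
B.~K\"ulshammer, \emph{Donovan's conjecture, crossed products and algebraic group actions}, Israel J. Math. \textbf{92} (1995), 295--306.

\bibitem[Law95]{Law95}
R.~Lawther, \emph{Jordan block sizes of unipotent elements in exceptional algebraic groups}, Comm. Algebra \textbf{23} (1995), 4125--4156.

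\bibitem[Law05]{Law05}
R.~Lawther, \emph{Elements of specified order in simple algebraic groups}, Trans. Amer. Math. Soc. \textbf{357} (2005), 221--245.

\bibitem[LLS02]{LLS02}
R.~Lawther, M.~W. Liebeck, and G.~M. Seitz, \emph{Fixed point spaces in actions of exceptional algebraic groups}, Pacific J. Math. \textbf{205} (2002), 339--391.

\bibitem[LM18]{LM18}
D.~Lond and B.~Martin, \emph{On a question of K\"ulshammer for homomorphisms of algebraic groups}, J. Algebra \textbf{497} (2018), 164--198.

\bibitem[LT18]{LT18}
A.~J. Litterick and A.~R. Thomas, \emph{Complete reducibility in good characteristic}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5279--5340.

\bibitem[Lus76]{Lus76}
G.~Lusztig, \emph{On the finiteness of the number of unipotent classes}, Invent. Math. \textbf{34} (1976), 201--213.

\bibitem[Mar03]{Mar03}
B.~Martin, \emph{Reductive subgroups of reductive groups in nonzero characteristic}, J. Algebra \textbf{262} (2003), 265--286.

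\bibitem[Ric82]{Ric82}
R.~W. Richardson, \emph{On orbits of algebraic groups and Lie groups}, Bull. Austral. Math. Soc. \textbf{25} (1982), 1--28.

\bibitem[Slo97]{Slo97}
P.~Slodowy, \emph{Two notes on a finiteness problem in the representation theory of finite groups}, Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser., vol.~9, Cambridge University Press, 1997, pp.~331--348.

\bibitem[Spa82]{Spa82}
N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Mathematics, vol.~946, Springer, 1982.

\bibitem[ST18]{ST18}
D.~I. Stewart and A.~R. Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras}, Proc. Lond. Math. Soc. (3) \textbf{116} (2018), 68--100.

\bibitem[Ste13]{Ste13}
D.~I. Stewart, \emph{The reductive subgroups of $F_4$}, Mem. Amer. Math. Soc. \textbf{223} (2013), no.~1049.

\bibitem[Uch17]{Uch17}
T.~Uchiyama, \emph{Non-separability and complete reducibility: $E_n$ examples with an application to a question of K\"ulshammer}, J. Group Theory \textbf{20} (2017).

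\bibitem[Uch18]{Uch18}
T.~Uchiyama, \emph{Complete reducibility, K\"ulshammer's question, conjugacy classes: a $D_4$ example}, Comm. Algebra \textbf{46} (2018).

\end{thebibliography}}

\end{document}
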